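# Scaling limit of the Stein variational gradient descent: the high dimensional regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many particles Stein variational gradient descent needs in order to avoid variance collapse, when it is run with the Gaussian kernel and the median bandwidth rule. For the standard Gaussian target in $\mathbf R^d$ and almost every initial configuration, the transition occurs at $\log N\asymp\sqrt{d\log d}$. When $\log N=o(\sqrt d)$, the long time total variance of the particles is $(1+o(1))\log N$ instead of $d$. The standard rule is critical: enlarging the bandwidth by any constant factor makes the required number of particles polynomial, and we give the exact asymptotic variance. For general well-conditioned log-concave targets, we prove that the standard rule contracts even exact samples unless $N$ is superpolynomial, while the enlarged rule avoids collapse with polynomial $N$.

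## 1. Introduction

This paper concerns the system of $N$ particles in $\mathbf R^d$

$$
\dot x_i=-\sum_{j=1}^N\nabla K(x_i-x_j)-\sum_{j=1}^NK(x_i-x_j)\nabla V(x_j),\tag{1.1}
$$

with a kernel that depends on the current configuration:

$$
K(x)=e^{-|x|^2/h},\qquad h=\frac{\mathrm{med}^2}{\beta\log N}.\tag{1.2}
$$

Here med is the median of the distances $|x_i-x_j|$, $i<j$, and $0<\beta\le1$. This is the continuous time Stein variational gradient descent (SVGD) for the target $\pi\propto e^{-V}$. We omit the customary factor $1/N$, which only changes the unit of time. The choice $\beta=1$ is the *median heuristic* of Liu and Wang [8], the default in practice.

We let $N$ and $d$ grow together and study the total variance

$$
\operatorname{Var}(X)=\frac1N\sum_{i=1}^N|x_i-\bar x|^2,\qquad X=(x_1,\dots,x_N),\quad \bar x=\frac1N\sum_{i=1}^N x_i .
$$

For the standard Gaussian target it should be close to $d$. We prove that if $\log N=o(\sqrt d)$, then almost every trajectory spends all but a vanishing fraction of its time near the value $\sigma_*^2$ given by

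$$
\frac1{\sigma_*^2}=\frac1d+\frac1{\beta N^{1-\beta}\log N}.\tag{1.3}
$$

Thus the default rule yields total variance about $\log N$. We show that it recovers the value $d$ only when $N$ reaches $\exp(\Theta(\sqrt{d\log d}))$. If $h$ is doubled, $N\gg d^2/\log^2d$ is enough.

### 1.1. Motivation

Lu, Lu and Nolen [11] derived the mean field limit of SVGD for a fixed kernel and a fixed dimension, and proved that the limiting equation converges to $\pi$. They asked whether generic stationary solutions of the particle system are close to $\pi$ for large $N$. In applications the dimension is large as well, and experiments give a negative answer: the particles severely underestimate the variance [1, 6, 10, 16]. This *variance collapse* is the best known failure of the method. The basic question is how large $N$ must be, in terms of $d$, for it to disappear.

The mechanism is the term $j=i$ in (1.1), which is invisible in the mean field limit and pulls $x_i$ toward the mode with force $-\nabla V(x_i)$. Under the default rule the other particles have total kernel weight about one. Their repulsion is then of order $|x_i|\log N/\operatorname{Var}(X)$, and balancing the two forces suggests $\operatorname{Var}(X)\approx\log N$.

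This argument presumes that almost all pairs are equally far apart, and nothing guarantees that the dynamics preserves such a geometry. The system is not a gradient flow, and it has stationary solutions inside low dimensional subspaces. Our main task is to derive the geometry from the dynamics.

### 1.2. Relevant Literature

Zhuo et al. [16] observed that the repulsive force weakens with the dimension, leaving essentially a search for the mode; see also [15]. The closest result to ours is due to Ba et al. [1]. They computed the equilibrium variance for an isotropic Gaussian target when $N$ and $d$ are proportional, *assuming* that the particles converge to a nearly orthogonal configuration. We assume neither convergence nor any geometry, and we cover all $N\to\infty$ with $\log N=o(d)$.

For a fixed kernel, finite particle bounds in kernel Stein discrepancy (KSD) were proved by Shi and Mackey [13] and by Banerjee, Balasubramanian and Ghosal [3]. Their consequences for time averaged propagation of chaos appear in [2]. Bilinear kernels, for which the moments close, are treated in [9], and rates for the mean field equation in [4, 5]. These results do not cover the rule (1.2). Melcher et al. [12] analyze a different adaptive rule at the mean field level, and point out that the median heuristic lacks theoretical justification.

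Our starting point, identity (3.5) below, is a pathwise form of the entropy identity of [3]. A KSD bound alone cannot locate the transition: by Theorems 2.3 and 2.6, the KSD is small and the variance is wrong when $N=d^2$ and $\beta=1$. We therefore measure phase space volume with a weight that is almost scale invariant. Combined with a positivity property of the Stein kernel *off the diagonal*, this forces most pairs to be equidistant.

### 1.3. Plan of the Paper

Section 2 contains the assumptions and the statements. Section 3 treats well-posedness and sufficient conditions against collapse. Section 4 derives the high dimensional scaling limit. Section 5 analyzes the long time behavior for the Gaussian target.

## 2. Preliminaries and Main Results

### 2.1. Assumptions and Notation

The following regime is assumed everywhere except in Proposition 2.5.

**Assumption 2.1.** The parameter $\beta\in(0,1]$ is fixed, $N=N(d)\to\infty$, and $\log N=o(d)$.

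Results in this regime are asserted for all sufficiently large $d$. The symbol $o(1)$ refers to $d\to\infty$ and is uniform in the configuration and the trajectory. In Sections 3 and 5, constants $C$ depend only on $\beta$ unless we say otherwise.

**Assumption 2.2.** $V\in C^2(\mathbf R^d)$, $\nabla V(0)=0$, and $\alpha I\le\nabla^2V\le\Lambda I$ with $\alpha,\Lambda>0$ independent of $d$.

The total variance of such a target satisfies $d/\Lambda\le\operatorname{Var}(\pi)\le d/\alpha$, by the Cramér–Rao and Poincaré inequalities. We set

$$
\ell=\log N,\qquad L=\beta\ell,\qquad \varepsilon=4\ell/d+\ell^{-3},
$$

so that $\varepsilon\to0$ and $1/N=o(\varepsilon)$. Let $m(X)$ be the lower median of the numbers $D_{ij}=|x_i-x_j|^2/2$, $i<j$. On $\Omega=\{m>0\}$ put

$$
a=L/m,\qquad c_{ij}=aD_{ij},\qquad k_{ij}=e^{-c_{ij}},\qquad g_i=\nabla V(x_i).
$$

Then $L$ is a median of the $c_{ij}$, and (1.1)–(1.2) reads

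$$
\dot x_i=b_i(X):=\sum_{j=1}^Nk_{ij}\big[a(x_i-x_j)-g_j\big].\tag{2.1}
$$

The field $b$ is locally Lipschitz on $\Omega$. Along a global trajectory we write

$$
\langle F\rangle=\limsup_{T\to\infty}\frac1T\int_0^TF(X(t))\,dt,\qquad \operatorname{dens}A=\langle\mathbf 1_A\rangle .
$$

Finally, $\mathrm{KSD}(X)$ is the kernel Stein discrepancy between the empirical measure and $\pi$, for the current kernel (1.2). It is written out in (3.2).

### 2.2. Main Results

We begin with well-posedness and with conditions that exclude collapse.

**Theorem 2.3.** *Let $V$ satisfy Assumption 2.2. For Lebesgue almost every $X(0)$, (2.1) has a unique global solution in $\Omega$, and $\langle\mathrm{KSD}^2\rangle\le15\Lambda d/N$. Suppose in addition that either*

*(i) $N^{1-\beta}\log N/d\to\infty$, or*

*(ii) $\beta=1$ and $\log N\ge(1+\gamma)\sqrt{d\log d}$ for a fixed $\gamma>0$.*

*Then $\operatorname{dens}\{\operatorname{Var}\le(1-\delta)d/\Lambda\}=o(1)$ for every fixed $\delta\in(0,1)$.*

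With fewer particles and the default rule, the limit is not the mean field equation of [11]. The repulsion disappears, and what remains is gradient descent with a common drift.

**Theorem 2.4.** *Let $\beta=1$ and let $V\in C^2$ satisfy $\|\nabla^2V\|\le\Lambda$, with $\Lambda$ independent of $d$. Let the $x_i(0)$ be independent with law $\rho_0$. Assume that $\rho_0$ has logarithmic Sobolev constant at most $\Lambda$, that $\operatorname{Var}(\rho_0)\ge d/\Lambda$, and that $\int|\nabla V|^2d\rho_0\le\Lambda d$. Define*

$$
\dot y_i=-\nabla V(y_i)-\mathbb E\nabla V(y_i),\qquad y_i(0)=x_i(0).
$$

*Suppose that $\log N=o(\log^2d)$, or that $V$ and $\rho_0$ are even and $\log N=o(d^{1/3})$. Then for each fixed $T$ the solution of (2.1) exists on $[0,T]$ with probability tending to one, and*

$$
\sup_{t\le T}\max_i|x_i(t)-y_i(t)|/\sqrt d\to0\quad\text{in probability}.
$$

*In particular, if $V$ satisfies Assumption 2.2 and $\rho_0=\pi$, then with probability tending to one,*

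$$
\operatorname{Var}(X(T))\le(e^{-2\alpha T}+o(1))\operatorname{Var}(\pi).
$$

For comparison, a fixed Gaussian kernel, as in [11], requires exponentially many particles.

**Proposition 2.5.** *Let $V$ satisfy Assumption 2.2, let $N\ge2$, and let $a>0$ be constant in (2.1). Every solution satisfies*

$$
\limsup_{t\to\infty}\max_i|x_i(t)|^2\le\frac{2(a+\Lambda)^2}{a\alpha^2}\log N .
$$

The next two theorems are our principal results.

**Theorem 2.6.** *Let $V=|x|^2/2$ and $\log N=o(\sqrt d)$, and define $\sigma_*^2$ by (1.3). For almost every $X(0)$ and every fixed $\delta>0$,*

$$
\operatorname{dens}\{|\operatorname{Var}/\sigma_*^2-1|>\delta\}=o(1).
$$

**Theorem 2.7.** *Let $V=|x|^2/2$. The following hold for almost every $X(0)$.*

*(a) If $\beta=1$, then for all $w>0$,*

$$
\operatorname{dens}\{\operatorname{Var}\ge e^{w}\log N\}\le \frac Cw\Big(1+\frac{\log^2N}{d}\Big).
$$

*In particular, if $\log N=o(\sqrt{d\log d})$, then $\operatorname{dens}\{\operatorname{Var}\ge d^{1/2+\delta}\}=o(1)$ for every fixed $\delta>0$.*

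*(b) Under (i) or (ii) of Theorem 2.3, $\operatorname{dens}\{|\operatorname{Var}/d-1|>\delta\}=o(1)$ for every fixed $\delta>0$.*

Along a convergent trajectory, $\operatorname{Var}$ converges. The theorems therefore answer the question of [11], at the level of the variance, for the Gaussian target in high dimension.

**Corollary 2.8.** *Let $V=|x|^2/2$, and let $X^*$ be a stationary solution that attracts a set of positive measure. If $\log N=o(\sqrt d)$, then $\operatorname{Var}(X^*)=(1+o(1))\sigma_*^2$. If $\beta=1$, then*

$$
\operatorname{Var}(X^*)\le Ce^{C\log^2N/d}\log N .
$$

*Under (i) or (ii), $\operatorname{Var}(X^*)=(1+o(1))d$.*

Three points remain open. We determine the order of the threshold for $\log N$, but not its constant. We do not prove that trajectories converge. For non-Gaussian targets and the rule (1.2), we prove collapse only on bounded time intervals.

## 3. Well-posedness and sufficient conditions against collapse

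In this section $V$ satisfies Assumption 2.2.

### 3.1. The volume inequality

Let $\mathbb E_*$ denote the average over pairs $i\ne j$, and set

$$
Z=\sum_{i\ne j}k_{ij},\quad Q=\sum_{i\ne j}k_{ij}c_{ij},\quad q=\frac QZ,\quad f=\log\mathbb E_*e^{-c},\quad \bar c=\mathbb E_*c=\frac{N}{N-1}\,a\operatorname{Var}.
$$

Two applications of Jensen's inequality give $q\le-f\le\bar c$. Since $L$ is a median, $-f\le L+\log2$ and $\bar c\ge L/2$. Hence

$$
q\le\min\{2\ell,\ \bar c,\ \log(N^2/Z)\},\qquad Z\ge N^{2-\beta}/3,\qquad a\operatorname{Var}\ge L/3.\tag{3.1}
$$

In the vector valued reproducing kernel Hilbert space of $K$, consider

$$
v_1=-\sum_j\nabla K(\cdot-x_j),\qquad v_2=\sum_jK(\cdot-x_j)g_j .
$$

Then $b_i=(v_1-v_2)(x_i)$, and

$$
\mathcal S:=N^2\,\mathrm{KSD}^2=\|v_1-v_2\|^2=A-2B+P,\tag{3.2}
$$

where

$$
A=\|v_1\|^2=ad(Z+N)-2aQ,\qquad P=\|v_2\|^2=\sum_{i,j}k_{ij}\,g_i\cdot g_j,
$$

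$$
B=(v_1,v_2)=\frac a2\sum_{i,j}k_{ij}(x_i-x_j)\cdot(g_i-g_j)\le\Lambda Q .
$$

Since $K(0)=1$, we have $|b_i|\le\sqrt{\mathcal S}$.

**Lemma 3.1.** *Almost everywhere on $\Omega$,*

$$
\operatorname{div}b=adZ-2aQ-B-\sum_i\Delta V(x_i)+\mathcal E,\qquad |\mathcal E|\le o(\varepsilon)\big(\mathcal S+Nd(a+\Lambda)\big).\tag{3.3}
$$

*Proof.* Differentiating (2.1) with $a$ frozen gives every term except $\mathcal E=\partial_ab\cdot\nabla a$. Outside a null set, $m$ coincides locally with a single $D_{ij}$. Then

$$
\mathcal E=-m^{-1}(x_i-x_j)\cdot(a\partial_ab_i-a\partial_ab_j),\qquad |\mathcal E|\le2\sqrt{2a/L}\,\max_i|a\partial_ab_i| .
$$

Here

$$
a\partial_ab_i=\sum_jk_{ij}\big[(1-c_{ij})a(x_i-x_j)+c_{ij}(g_j-g_i)\big]+g_i\sum_jk_{ij}c_{ij}.
$$

Because $|x_i-x_j|=\sqrt{2c_{ij}/a}$, the first sum has norm at most $CN(\sqrt a+\Lambda/\sqrt a)$.

Let $S_i=\sum_jk_{ij}\ge1$. Jensen's inequality gives $\sum_jk_{ij}c_{ij}\le S_i\log(N/S_i)\le S_i\ell$. By (2.1),

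$$
S_i|g_i|\le\sqrt{\mathcal S}+N(\sqrt a+\Lambda/\sqrt a).
$$

Therefore $|\mathcal E|\le C\sqrt{a\ell\mathcal S}+C\sqrt\ell\,N(a+\Lambda)$. To conclude, use $\sqrt{a\ell\mathcal S}\le\sqrt{\ell/(Nd)}\,(\mathcal S+Nda)$ and note that both $\sqrt{\ell/(Nd)}$ and $\sqrt\ell/d$ are $o(\varepsilon)$. ∎

Let $\Phi_t$ be the local flow on $\Omega$, with lifetime $\zeta$. For $W\in C^1(\Omega)$ put

$$
\nu=e^{-W}dX,\qquad G_W=\operatorname{div}b-b\cdot\nabla W .
$$

Liouville's formula, which is valid for locally Lipschitz fields, and the injectivity of $\Phi_t$ give

$$
\int_{\{\zeta>t\}}F(\Phi_tX)\exp\Big(\int_0^tG_W(\Phi_sX)\,ds\Big)d\nu\le\int F\,d\nu\qquad(F\ge0).\tag{3.4}
$$

For $U=\sum_iV(x_i)$ we have $b\cdot\nabla U=B-P$, so

$$
G_U=\mathcal S-Nad-\sum_i\Delta V(x_i)+\mathcal E.\tag{3.5}
$$

If $a>\Lambda$, then (3.1) yields

$$
\mathcal S\ge A-2B\ge(1-2\varepsilon)ad(Z+N)\ge(4/3-o(1))Nad .
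$$

If $a\le\Lambda$, then $Nad\le N\Lambda d$. In both cases (3.3) and (3.5) imply

$$
G_U\ge\mathcal S/5-3\Lambda Nd.\tag{3.6}
$$

**Lemma 3.2.** *The lifetime $\zeta$ is infinite almost everywhere. Suppose that $\nu=e^{-W}dX$ is finite and $F\ge0$ is locally bounded on $\Omega$. Suppose also that $G_W\ge F-C_0$ almost everywhere on a set in which every global trajectory eventually stays. Then $\langle F\rangle\le C_0$ for almost every trajectory.*

*Proof.* The function $\sqrt m$ is $1$-Lipschitz. Thus, with constants that may now depend on $N,d,V$,

$$
|\dot X|+\Big|\frac d{dt}\log m\Big|\le C(1+|X|^2+1/m).
$$

The right side is integrable against $e^{-U}dX$, because $1/m\le\sum_{i<j}1/D_{ij}$ and $d\ge3$. By (3.4) and (3.6), its integral over $[0,\min(\zeta,T))$ is finite for almost every trajectory. Such a trajectory stays in a compact subset of $\Omega$ during this interval, so $\zeta>T$.

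For the second claim, apply (3.4) to the constant function $1$. Markov's inequality gives

$$
\nu\Big\{\int_0^nG_W\,dt>\sqrt n\Big\}\le e^{-\sqrt n}\nu(\Omega).
$$

By the Borel–Cantelli lemma, $\limsup_n n^{-1}\int_0^nG_W\,dt\le0$ almost everywhere. Almost every trajectory spends zero time in a given null set, by (3.4) and Fubini's theorem. The claim follows, since $F\ge0$ allows us to pass from integer to real times. ∎

### 3.2. A lower bound on the interaction

The bound on $Z$ in (3.1) improves once $\ell\gg\sqrt d$, because points in $\mathbf R^d$ cannot be too nearly equidistant.

**Lemma 3.3.** *If $\beta=1$ and $\ell^2/d\to\infty$, then $Z\ge N\exp\big((\tfrac12-o(1))\ell^2/d\big)$ on $\Omega$.*

*Proof.* Let $z_i=\sqrt a\,x_i$ and $\psi(r)=-\log\big(N^{-2}\sum_{i,j}e^{-rc_{ij}}\big)$. Under the law on pairs proportional to $e^{-rc_{ij}}$, the variable $c$ has mean $\psi'(r)$ and variance $-\psi''(r)$. The identity

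$$
e^{-r|z-z'|^2/2}=\mathrm{const}\int_{\mathbf R^d} e^{-r|z-\omega|^2}e^{-r|z'-\omega|^2}\,d\omega
$$

shows that this law is a mixture of laws under which $z,z'$ are independent and identically distributed.

Under one such law, center the variables and let $\Sigma$ be their covariance. The two terms of $c=\frac12(|z|^2+|z'|^2)-z\cdot z'$ are uncorrelated. So the variance of $c$ is at least

$$
\operatorname{tr}\Sigma^2\ge(\operatorname{tr}\Sigma)^2/d=(\mathbb Ec)^2/d,
$$

which is the inequality behind the Welch bound [14]. Averaging over the mixture gives $-\psi''\ge(\psi')^2/d$, that is, $(1/\psi')'\ge1/d$.

Fix $r_0\in(0,1)$ and put $\ell_0=\ell+(\log 2)/r_0$. Concavity and the median property give $r_0\psi'(r_0)\le\psi(r_0)\le r_0\ell_0$. Hence $\psi'(r)\le\ell_0/(1+(r-r_0)\ell_0/d)$ for $r\ge r_0$, and

$$
\psi(1)\le r_0\ell_0+d\log\big(1+(1-r_0)\ell_0/d\big)=\ell_0-\big(\tfrac12(1-r_0)^2+o(1)\big)\ell^2/d .
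$$

Now $4Z\ge Z+N=N^2e^{-\psi(1)}$, and $r_0$ is arbitrary. ∎

*Proof of Theorem 2.3.* Lemma 3.2 and (3.6) give global existence and $\langle\mathcal S\rangle\le15\Lambda Nd$.

Suppose that $\operatorname{Var}\le(1-\delta)d/\Lambda$. Then $B\le\Lambda Z\bar c\le(1-\delta+o(1))adZ$, so $A-B\ge\frac\delta2ad(Z+N)$. Projecting $v_1-v_2$ onto $v_1$, and using $a\ge\Lambda L/(3d)$, we obtain

$$
\mathcal S\ge(A-B)^2/A\ge\delta^2adZ/4\ge\delta^2\Lambda LZ/12 .
$$

The set of such configurations therefore has density at most $180Nd/(\delta^2L\inf_\Omega Z)$. This tends to zero under (i), by (3.1). Under (ii), Lemma 3.3 gives $Z\ge Nd^{(1+\gamma)/2}$, and the bound again tends to zero. ∎

## 4. The high dimensional scaling limit

*Proof of Theorem 2.4.* Constants here depend on $T$ and $\Lambda$. Put $\bar g(t)=\mathbb E\nabla V(y_1(t))$. Gronwall's inequality for $\mathbb E|\nabla V(y_1)|^2$ shows that $\gamma_0:=\sup_{t\le T}|\bar g|/\sqrt d\le C$. In the even case $\gamma_0=0$.

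The map $y_i(0)\mapsto y_i(t)$ is deterministic and bi-Lipschitz, with constant $e^{\Lambda t}$. The logarithmic Sobolev inequality tensorizes and implies Gaussian concentration of Lipschitz functions, with dimension free constants [7]. In particular, $r_t:=\mathbb E|y_1(t)-y_2(t)|\asymp\sqrt d$.

**Step 1: A good event.** Let $\omega=\sqrt{\ell+\log d}$, and let $Y_t$ be the $d\times N$ matrix with columns $\nabla V(y_j)-\bar g$. With probability tending to one, for all $t\le T$ and $i\ne j$,

$$
\big||y_i-y_j|-r_t\big|\le C\omega,\qquad|(y_i-y_j)\cdot\bar g|\le C\omega\sqrt d,\qquad\|Y_t\|_{\rm op}\le C(\sqrt N+\sqrt d).\tag{4.1}
$$

Indeed, on a time grid of mesh $1/d$ the first two bounds follow from concentration and a union bound. For the third, $e\cdot Y_te'$ is a centered $C$-Lipschitz function of $X(0)$ for any unit vectors $e,e'$. We take a union bound over $1/4$-nets of the two unit spheres.

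With probability tending to one we also have $\max_j|\nabla V(x_j(0))|\le C\sqrt d$. Then $|\dot y_j|+|\dot{\bar g}|\le C\sqrt d$ on $[0,T]$, which extends (4.1) between grid points.

**Step 2: Comparison.** Work on this event, and set

$$
\delta(t)=\frac{\max_i|x_i-y_i|}{\sqrt d},\qquad u(t)=\frac\ell d\max_{i,j}|D_{ij}(x)-D_{ij}(y)|+\frac{\ell\omega}{\sqrt d},\qquad \eta=\frac\ell d+\frac1{\sqrt d}+\frac1{\sqrt N}.
$$

As long as $\delta,u\le1$, all the $D_{ij}(x)$ with $i\neq j$, and hence their median, equal $r_t^2/2+O(du/\ell)$. Therefore $a\asymp\ell/d$ and $Nk_{ij}=1+O(u)$ for $i\ne j$.

With $s_i=\sum_{j\ne i}k_{ij}$, equation (2.1) becomes $\dot x_i=-\nabla V(x_i)-s_i\bar g+e_i$, where

$$
e_i=\sum_{j\ne i}k_{ij}\Big[a(x_i-x_j)-\big(\nabla V(x_j)-\nabla V(y_j)\big)-\big(\nabla V(y_j)-\bar g\big)\Big].
$$

Since $\sum_{j\ne i}k_{ij}^2\le C/N$, the bound on $Y_t$ gives $|e_i|\le C\sqrt d\,(\delta+\eta)$. Also $s_i=1+O(u+1/N)$. Consequently

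$$
\dot\delta\le C(\delta+\eta+\gamma_0u).
$$

Next,

$$
\frac d{dt}D_{ij}(x)=-(x_i-x_j)\cdot(g_i-g_j)-(s_i-s_j)(x_i-x_j)\cdot\bar g+(x_i-x_j)\cdot(e_i-e_j).
$$

The first term differs from $\frac d{dt}D_{ij}(y)$ by $O(d\delta)$. The second is $O(u(\omega\sqrt d+d\delta))$ by (4.1), and the third is $O(d(\delta+\eta))$. Since $\ell\omega=o(\sqrt d)$,

$$
\dot u\le C\ell(\delta+\eta)+Cu .
$$

Let $\kappa=\sqrt{1+\gamma_0\ell}$ and $w=\delta+\eta+\kappa u/\ell$. The two inequalities give $\dot w\le C\kappa w$, so

$$
\max(\delta,u)\le\ell w\le\ell e^{C\kappa T}\big(\eta+\kappa\omega/\sqrt d\big).
$$

In the even case $\kappa=1$, and the right side tends to zero when $\ell=o(d^{1/3})$. In general $\kappa\le C\sqrt\ell$. If $\ell=o(\log^2d)$, then $\ell\kappa e^{C\kappa T}$ is both $N^{o(1)}$ and $d^{o(1)}$, and the right side again tends to zero. By continuity, the solution exists and obeys this estimate on all of $[0,T]$.

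Under Assumption 2.2, $\pi$ satisfies the hypotheses on $\rho_0$ after enlarging $\Lambda$. This follows from the Bakry–Émery criterion and $\int|\nabla V|^2d\pi=\int\Delta V\,d\pi$. Moreover $|y_i(T)-y_j(T)|\le e^{-\alpha T}|x_i(0)-x_j(0)|$. Together with (4.1) at $t=0$, this gives the last assertion. ∎

*Proof of Proposition 2.5.* Let $i$ attain $r=\max_j|x_j|$. Put $u_j=|x_i-x_j|$ and $u_0=\alpha r/(a+\Lambda)$. Then

$$
x_i\cdot b_i\le\sum_je^{-au_j^2/2}\big[(a+\Lambda)ru_j-\alpha r^2\big].
$$

The term $j=i$ equals $-\alpha r^2$, and terms with $u_j\le u_0$ are nonpositive. If $au_0^2\ge2\log N$, then $ue^{-au^2/2}$ decreases for $u\ge u_0$, so each remaining term is at most $\alpha r^2/N$. Thus $\dot r\le-\alpha r/N$ whenever $r^2$ exceeds the stated bound. ∎

## 5. Long time behavior for the Gaussian target

From now on $V=|x|^2/2$, so $B=Q$. We use the variables

$$
\tau=\frac{|X|^2}{Nd},\qquad p=a\tau d,\qquad\theta=\frac q{d-2q},\qquad s=\frac\theta a,\qquad R=\frac{a(dZ-2Q)}{Nd}.
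$$

Here $\tau$ is the second moment per coordinate, and $s$ is essentially the variance per coordinate as seen through the kernel. Note that $Q=NdRs$. Define $\Delta$ by

$$
P=Nd(\tau+Rs^2+\Delta),
$$

and write $\Delta_\pm$ for its positive and negative parts. With $\xi=LN^{1-\beta}/d$, the bounds (3.1) give

$$
p\ge\frac L3,\qquad\theta\le\frac{4\ell}d,\qquad s\le\frac{\operatorname{Var}}{(1-\varepsilon)d}\le\frac\tau{1-\varepsilon},\qquad(1-\varepsilon)\frac s\tau\le\frac qp\le\frac s\tau,\tag{5.1}
$$

$$
(1-\varepsilon)\frac{aZ}N\le R\le\frac{aZ}N,\qquad R\ge\max\Big\{\frac a4,\frac\xi{12\tau}\Big\}.\tag{5.2}
$$

The identity $\frac12\frac d{dt}|X|^2=Q-P$, together with (3.2) and (3.3), gives

$$
\frac{\dot\tau}2=Rs(1-s)-\tau-\Delta,\qquad\frac{\operatorname{div}b}{Nd}=R(1-s)-1+\frac{\mathcal E}{Nd},\qquad\frac{\mathcal S}{Nd}=R(1-s)^2+\tau+\Delta+a.\tag{5.3}
$$

### 5.1. Positivity off the diagonal

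Let $\eta=\ell/d$, and let $M$ be the smallest even integer with $M\ge12\ell/\log(1/\eta)$. Then $M=o(\ell)$, and $M\le50$ when $N<d^2$.

**Lemma 5.1.** *On $\Omega$ we have $\Delta_-\le\tau e_0$, where $e_0=C\dfrac M\ell\min\Big\{1,\dfrac{2^M\sqrt Z}{N}\Big\}=o(1)$.*

*Proof.* Let $z_i=\sqrt a\,x_i$. For $z,z'\in\mathbf R^d$ write $y=z\cdot z'$ and $u=(|z|^2+|z'|^2)/2$, and define

$$
H(z,z')=e^{y-u}\big[y-2\theta(1+\theta)(u-y)+\theta^2d\big].
$$

Up to scaling, this is the Stein kernel of a Gaussian of variance $\theta$. Since $\theta(dZ-2Q)=Q$,

$$
aNd\,\Delta=\sum_{i\ne j}k_{ij}\,z_i\cdot z_j-\theta Q=\sum_{i\ne j}H(z_i,z_j).
$$

Put $\varkappa=2\theta(1+\theta)u\le16\eta u$. Then $H=e^{-u}\sum_{n\ge0}h_n$, where $h_0=(1+\theta)^2y$ and

$$
h_n=(1+\theta)^2\frac{y^{n+1}}{n!}+\big[\theta^2(d+n-1)-\varkappa\big]\frac{y^{n-1}}{(n-1)!}\qquad(n\ge1).
$$

**Step 1: Low degrees.** Each $h_n$ is a positive semidefinite kernel. To see this, give polynomials in $\omega\in\mathbf R^d$ the classical Fischer inner product, in which multiplication by $\omega_k$ is adjoint to $\partial_{\omega_k}$ and $\|1\|=1$. The polynomials $\phi_n(z)=(z\cdot\omega)^n/n!$ have Gram kernel $y^n/n!$. With $\phi_{-1}=0$, $h_n$ is the Gram kernel of the vectors

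$$
(1+\theta)\,z\,\phi_n(z)-\theta\,\omega\,\phi_{n-1}(z).
$$

The sum over $i\ne j$ of $e^{-u}\sum_{n\le M}h_n$ is therefore at least minus its diagonal sum. Since $\theta^2(d+M)=o(M)$,

$$
e^{-|z|^2}\sum_{n\le M}h_n(z,z)\le CMe^{-|z|^2}\sum_{n\le M+1}\frac{|z|^{2n}}{n!}\le CM\min\{1,2^Me^{-|z|^2/2}\}.
$$

The kernel $e^y-1$ is positive semidefinite, so $\big(\sum_ie^{-|z_i|^2/2}\big)^2\le Z+N\le4Z$. The low degrees thus contribute at least $-CM\min\{N,2^M\sqrt Z\}$.

**Step 2: High degrees.** Let

$$
T_n(y)=\sum_{k>n}\frac{y^k}{k!}=\frac{y^{n+1}}{n!}\int_0^1(1-r)^ne^{ry}\,dr .
$$

Because $M$ is even, $yT_M$, $yT_{M-2}$ and $T_{M-1}$ are nonnegative. Hence

$$
\sum_{n>M}h_n=(1+\theta)^2yT_M+\theta^2yT_{M-2}+(\theta^2d-\varkappa)T_{M-1}\ge yT_M-\varkappa T_{M-1}.
$$

We claim that $yT_M\ge y^2T_{M-1}/(|y|+2M)$. For $y>0$ this follows from $T_{M-1}=T_M+y^M/M!$ and $T_M\ge y^{M+1}/(M+1)!$. For $y<0$, the ratio $yT_M/T_{M-1}$ is $y^2/M$ times the mean of $1-r$ under a decreasing density on $[0,1]$. That mean is at least $1/2$.

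The tail can therefore be negative only when $|y|\le y_0:=\varkappa+\sqrt{2M\varkappa}$. In all cases

$$
e^{-u}\sum_{n>M}h_n\ge-\varkappa e^{-u}\sum_{n\ge M}\frac{y_0^n}{n!}.
$$

If $u\ge8\ell$, then $y_0=o(u)$ and the right side is at least $-e^{-u/2}\ge-N^{-4}$.

If $u<8\ell$, then $\varkappa\le11M\eta\log(1/\eta)\le\ell$ and $y_0\le M\eta^{2/5}$. So

$$
\sum_{n\ge M}y_0^n/n!\le(e^2y_0/M)^M\le\eta^{M/4}\le N^{-3}.
$$

Summed over all pairs, the high degrees contribute at least $-1$. Combining the two steps and dividing by $aNd=Np/\tau\ge NL/(3\tau)$ proves the lemma. ∎

In particular $P\ge Nd\tau/2$. Also $Q\le N^2/e$, so $\frac d{dt}(\tau d)\le2N/e-\tau d$. Every global trajectory therefore eventually stays in $\{\tau d\le N\}$.

### 5.2. An almost scale invariant volume

Define

$$
\lambda=\max\Big\{1,\frac{1-2\varepsilon}\tau\Big\},\qquad\mathcal D=R(1-s)(1-\lambda s)+(\tau-1+2\varepsilon)_++\lambda\Delta_+ .
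$$

All three terms of $\mathcal D$ are nonnegative. Indeed, the first is $R(1-s)^2$ if $\lambda=1$, while for $\lambda>1$, (5.1) gives $s\le\lambda s\le1-\varepsilon$.

**Proposition 5.2.** *For almost every trajectory, $\langle\mathcal D\rangle\le C\varepsilon$.*

*Proof.* Let $W$ be a function of $\tau$ with $dW/d\tau=Nd\lambda/2$. Then $e^{-W}$ is a multiple of $|X|^{-(1-2\varepsilon)Nd}$ near the origin and a multiple of $e^{-|X|^2/2}$ at infinity. It is therefore integrable on $\mathbf R^{Nd}$. By (5.3),

$$
\frac{G_W}{Nd}=R(1-s)(1-\lambda s)+\lambda\tau-1+\lambda\Delta+\frac{\mathcal E}{Nd}=\mathcal D-2\varepsilon-\lambda\Delta_-+\frac{\mathcal E}{Nd}.
$$

By Lemma 3.2, it suffices to prove $G_W/(Nd)\ge\mathcal D/2-C\varepsilon$ on $\{\tau d\le N\}$.

**Step 1: The term $\mathcal E$.** We have

$$
\varepsilon R(1-s)^2\le\mathcal D,\qquad\tau\le1+\mathcal D,\qquad\Delta\le\mathcal D .
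$$

If $a>1$, then $s\le\varepsilon$ and $1-\lambda s\ge\varepsilon$, so $\mathcal D\ge a\varepsilon/8$ by (5.2). Thus $a\varepsilon\le\varepsilon+8\mathcal D$ always. Now (3.3) and (5.3) give $|\mathcal E|/(Nd)\le o(1)(\mathcal D+\varepsilon)$.

**Step 2: The term $\lambda\Delta_-$.** Lemma 5.1 gives $\lambda\Delta_-\le\max(1,\tau)e_0$. If $\tau\ge2$, this is $o(1)\mathcal D$, because $\mathcal D\ge\tau/2$. Assume now that $\tau<2$.

If $Z\le N^{2-\beta/24}$, then $e_0\le C2^MN^{-\beta/48}\le\varepsilon$, since $M=o(\ell)$.

Otherwise (3.1) gives $q\le L/24\le p/8$. By (5.1), $s/\tau\le1/7$ and $s\le\lambda s\le2/7$. Hence

$$
\mathcal D\ge\frac R2\ge\frac{LZ}{9N\tau d}.
$$

There are two cases.

- If $N\ge d^2$, then $\tau d\le2\sqrt N$. So $\mathcal D\ge1$ and $e_0=o(1)\mathcal D$.
- If $N<d^2$, then $M\le50$, and $\tau d\le N$ gives $\mathcal D\ge LZ/(9N^2)$. So $e_0\le C\ell^{-3/2}\sqrt{\mathcal D}\le\mathcal D/8+C\varepsilon$.

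In every case $\lambda\Delta_-\le\mathcal D/4+C\varepsilon$, which completes the proof. ∎

### 5.3. The variance

For $0<\kappa\le\ell/4$, call a configuration *$\kappa$-regular* if $s\ge(1-\kappa/\ell)\tau$. Put $\tau_\kappa=1+\kappa/(2\ell)$ and $\Pi=R(1-s)$. Part (c) below says that in a regular configuration, averages over pairs behave as if all pairs were at the median distance.

**Lemma 5.3.**

*(a) If $\tau>\tau_\kappa$, then $\mathcal D\ge\kappa/(2\ell)$.*

*(b) If $\tau\le\tau_\kappa$ and $X$ is not $\kappa$-regular, then $1-s\ge1-\lambda s\ge\kappa/(2\ell)$. In particular $0\le\Pi\le2\ell\mathcal D/\kappa$.*

*(c) If $X$ is $\kappa$-regular and $J=\kappa+\ell\varepsilon$, then*

$$
|p-L|+\big|\log(Z/N^{2-\beta})\big|\le C(J+\sqrt J).
$$

*Proof.* Part (a) is immediate. For (b), if $\lambda>1$ then $\lambda s\le s/\tau<1-\kappa/\ell$. If $\lambda=1$ then $s<(1-\kappa/\ell)\tau_\kappa\le1-\kappa/(2\ell)$.

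For (c), (5.1) gives $q/p\ge(1-\kappa/\ell)(1-\varepsilon)\ge1/2$. Thus $p\le4\ell$ and $p-q\le4J$. Since $q\le-f\le\bar c\le pN/(N-1)$, the four numbers $q,-f,\bar c,p$ lie within $CJ$ of one another. Also $\log(Z/N^{2-\beta})=f+L+O(1/N)$. It remains to bound $|L-\bar c|$.

Let $\chi(r)=e^r-1-r$, which is convex and nonnegative. By Jensen's inequality,

$$
\chi\big(\mathbb E_*(\bar c-c)_+\big)\le\mathbb E_*\chi(\bar c-c)=e^{\bar c+f}-1\le e^{CJ}-1 .
$$

Hence $\mathbb E_*(\bar c-c)_+\le C(J+\sqrt J)$. Because $L$ is a median,

$$
|L-\bar c|\le2\,\mathbb E_*|c-\bar c|=4\,\mathbb E_*(\bar c-c)_+ . \qquad ∎
$$

From here on we fix a trajectory satisfying Proposition 5.2. By (5.3),

$$
\Gamma:=\frac12\frac d{dt}\log\tau=\frac{\Pi s}\tau-1-\frac\Delta\tau.\tag{5.4}
$$

**Lemma 5.4.** *Fix $\delta\in(0,1]$ and let $\tau_1>0$. If every $\kappa$-regular configuration with $\tau\ge\tau_1$ satisfies $\Pi s/\tau\le1-\delta$, then*

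$$
\operatorname{dens}\{\tau\ge\tau_1\}\le C\ell\varepsilon/(\kappa\delta).
$$

*Proof.* Lemma 5.3(a) and Proposition 5.2 bound the density of $\{\tau>\tau_\kappa\}$. Let $I=[\tau_1,\tau_\kappa]$, which may be empty. For $\tau\in I$, the hypothesis and Lemmas 5.1 and 5.3(b) give

$$
\Gamma\le-\delta/2+2\ell\mathcal D/\kappa,
$$

whether or not the configuration is regular. The function $\mathbf 1_I(\tau)\Gamma$ is the time derivative of a bounded function of $\tau$, so its time average tends to zero. Thus $\frac\delta2\operatorname{dens}\{\tau\in I\}\le2\ell\langle\mathcal D\rangle/\kappa$. ∎

*Proof of Theorem 2.6.* Here $\ell\varepsilon\to0$. Choose $\kappa=\sqrt{\ell\varepsilon}$, so that both $\kappa$ and $\ell\varepsilon/\kappa$ tend to zero. Let

$$
\tau_*=\sigma_*^2/d=\xi/(1+\xi),\qquad\text{so that}\qquad\xi(1-\tau_*)=\tau_* .
$$

By Lemma 5.3(c), (5.1) and (5.2), regular configurations satisfy

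$$
s=(1+o(1))\tau,\qquad\frac{\Pi s}\tau=(1+o(1))\frac\xi\tau(1-s).\tag{5.5}
$$

Fix $\delta\in(0,1/4]$.

**Step 1: Upper bound on $\tau$.** A regular configuration with $\tau\ge(1+\delta)\tau_*$ has $s\ge\tau_*$. So

$$
\Pi s/\tau\le(1+o(1))/(1+\delta)\le1-\delta/2 .
$$

Lemma 5.4 gives $\operatorname{dens}\{\tau\ge(1+\delta)\tau_*\}=o(1)$.

**Step 2: Lower bound on $\tau$.** Suppose that $\tau\le(1-\delta)\tau_*$. Then $s\le\tau_*$ by (5.1), and (5.2) gives

$$
\Pi\ge\xi(1-\tau_*)/(12\tau)\ge1/12 .
$$

If the configuration is regular, (5.5) gives $\Pi s/\tau\ge1+\delta/2$. If it is not, Lemma 5.3(b) gives $1\le24\ell\mathcal D/\kappa$. Moreover $\Delta/\tau\le2\mathcal D$, since $\lambda\tau\ge1/2$. In both cases (5.4) yields

$$
\Gamma\ge\delta/2-C\ell\mathcal D/\kappa .
$$

Now $\mathbf 1_{\{\tau\le(1-\delta)\tau_*\}}\Gamma$ is the time derivative of a function that is bounded above. Averaging in time, we obtain

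$$
\operatorname{dens}\{\tau\le(1-\delta)\tau_*\}\le C\ell\varepsilon/(\kappa\delta)=o(1).
$$

**Step 3: Centering.** Apply Lemma 5.3(a) and (b) with $\delta\ell$ in place of $\kappa$. The set $\{\tau>1+\delta/2\}$ has density at most $C\varepsilon/\delta$.

Suppose that $\tau\le\min\{1+\delta/2,\,2\tau_*\}$ and $s<(1-\delta)\tau$. Then $R\ge1/24$ by (5.2), because $\xi\ge\tau_*$. Hence $\mathcal D\ge\delta^2/96$, and these configurations also have density $o(1)$.

By (5.1), $(1-\varepsilon)sd\le\operatorname{Var}\le\tau d$. Thus, outside a set of density $o(1)$,

$$
(1-\varepsilon)(1-\delta)^2\sigma_*^2\le\operatorname{Var}\le(1+\delta)\sigma_*^2 .
$$

Since $\delta$ is arbitrary, the theorem follows. ∎

*Proof of Theorem 2.7.* For (a), we may assume that $w\ge C_1(1+\ell\varepsilon)$ for a large constant $C_1$, as otherwise the bound is trivial. We may also assume that $w\le\ell$, since eventually $\operatorname{Var}\le\tau d\le N$.

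Take $\kappa=c_1w$. If $c_1$ is small and $C_1$ is large, Lemma 5.3(c) shows that regular configurations have $p\le2\ell$ and $Z\le Ne^{w/4}$. When in addition $\tau d\ge e^w\ell$, (5.1) and (5.2) give

$$
\frac{\Pi s}\tau\le2R\le\frac{2pZ}{N\tau d}\le4e^{-3w/4}\le\frac12 .
$$

By Lemma 5.4,

$$
\operatorname{dens}\{\tau d\ge e^w\ell\}\le C\ell\varepsilon/w\le C(1+\ell^2/d)/w .
$$

This proves the first assertion, since $\operatorname{Var}\le\tau d$. The second follows by taking $w=\frac\delta2\log d$.

For (b), the lower bound on the variance is Theorem 2.3 with $\Lambda=1$. For the upper bound, $\mathcal D\ge(\tau-1)_+$ and Proposition 5.2 give $\operatorname{dens}\{\tau>1+\delta\}\le C\varepsilon/\delta$. ∎
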